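\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\db}{\bar\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\st}[2]{\vskip 0.3cm{\bf #1} {\it #2}\vskip 0.3cm}
\newcommand{\pf}{{\it Proof}. }
\newcommand{\eop}{\hfill$\square$\vskip 0.3cm}

\begin{document}
\title{On eigenvalues of the Landau Hamiltonian at irrational flux and with stationary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent{\footnotesize
We study eigenvalues of the Landau Hamiltonian $\widehat H_B+V$ when Floquet--Bloch theory is not available. Let $V$ be smooth and periodic, with any real magnetic flux $\eta>0$. We prove that every eigenvalue carries either $\eta$ states per cell or an integer number of states not exceeding $\eta/2$. The first case occurs if and only if the Laplace chain of the potential terminates, and then $V$ is real analytic. Hence the set of eigenvalues is discrete, and for $\eta<2$ terminating chains account for all eigenvalues. For smooth stationary ergodic potentials we prove that an eigenvalue has the density of a Landau level if and only if the Laplace chain terminates. Any other isolated eigenvalue has at most half of this density.}
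\end{abstract}
\vskip 0.2cm
MSC 35P05, 47B80, 81V70

\section*{Introduction}

Let $B>0$ and let
$$
\widehat H_B+V=\Bigl(-i\frac{\partial}{\partial x_1}\Bigr)^2+\Bigl(-i\frac{\partial}{\partial x_2}-Bx_1\Bigr)^2+V
\eqno(0.1)
$$
act on $L^2(\R^2)$. For $V=0$ each Landau level $(2m+1)B$, $m\in\Z_+=\{0,1,\dots\}$, carries $B/2\pi$ states per unit area. It was an open question whether a nonconstant periodic potential must destroy all these eigenvalues (see [2]). Danilov showed that it need not: a Landau level survives if a certain chain of functions built from $V$ terminates [1]. His construction requires neither periodicity nor any arithmetic condition. By contrast, the known restrictions on eigenvalues for general periodic potentials rely on Floquet--Bloch theory, and so on a rational flux. In this article we prove a converse to Danilov's construction for every real flux and for aperiodic stationary potentials, and we determine what densities the other eigenvalues can have.
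\vskip 0.3cm

{\bf 0.1. Notation.} Let $C_b^\infty$ be the space of real functions on $\R^2$ that are bounded together with all derivatives. Let $C^\infty_\Lambda$ consist of those that are periodic with respect to a lattice $\Lambda$. The unit cell of $\Lambda$ is $K$, the flux is $\eta=B|K|/2\pi$, and $V_0$ is the mean value of $V$.

A {\it stationary potential} is a family $V_\omega(x)=v(T_x\omega)$, where $T_x$, $x\in\R^2$, is a measurable ergodic measure preserving action on a probability space $\Omega$, and the functions $V_\omega$ form a bounded set in $C_b^\infty$. Examples are periodic potentials ($\Omega=\R^2/\Lambda$), smooth quasi-periodic potentials and bounded smooth random potentials. The density of states is
$$
\nu(I)=\frac{2\pi}B\,\E\Tr\bigl(\one_{[0,1]^2}\,\one_I(\widehat H_B+V_\omega)\,\one_{[0,1]^2}\bigr),\qquad d(\lambda)=\nu(\{\lambda\}).
$$
With this normalization an unperturbed Landau level has $d=1$. For periodic $V$, the number $\lambda$ is an eigenvalue if and only if $d(\lambda)>0$, and $\eta\,d(\lambda)$ is its number of states per cell.
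\vskip 0.3cm

{\bf 0.2. Some known results.} At rational flux the spectrum of (0.1) is absolutely continuous for generic periodic potentials [2,3]. For all potentials the following is known.

\st{Theorem 1 {\rm (see [4] and [1, Theorem 1])}.}{Let $V\in L^2_{\rm loc}$ be periodic and nonconstant, and let $1/\eta\in\mathbb N$. Then all eigenvalues of {\rm (0.1)} have the form $V_0+(2m+1)B$, $m\in\mathbb N$. There are none unless $V$ is smooth.}

Given $V\in C_b^\infty$ and $\lambda\in\R$, define successively, wherever this makes sense,
$$
\W^{(0)}=V+B-\lambda,\quad \W^{(j)}=\W^{(0)}+2Bj-\Delta\ln\bigl(|\W^{(0)}|^j|\W^{(1)}|^{j-1}\cdots|\W^{(j-1)}|\bigr).
\eqno(0.2)
$$

\st{Theorem 2 {\rm (see [1, Theorem 4])}.}{If $\W^{(0)},\dots,\W^{(m-1)}$ are negative and bounded away from zero, and $\W^{(m)}\equiv0$, then $\lambda$ is an eigenvalue of {\rm (0.1)} of infinite multiplicity.}

Nonconstant periodic examples for every $m\geqslant1$ are constructed in [1]. The functions (0.2) are the potentials of the successive Laplace transforms of $\widehat H_B+V-\lambda$. Novikov and Veselov [5] had used nonsingular chains of such transforms to produce analogues of Landau levels in periodic magnetic fields with integer flux. At irrational flux, the spectrum has been studied for special weak potentials, for instance in [6]. We know of no earlier restriction on eigenvalues that applies to all smooth periodic potentials at irrational flux.
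\vskip 0.3cm

{\bf 0.3. Terminating chains and the main theorems.} We say that the {\it Laplace chain of $(V,\lambda)$ terminates at step} $m\in\Z_+$ if, on some dense open subset of $\R^2$, the functions $\W^{(0)},\dots,\W^{(m-1)}$ have no zeros and $\W^{(m)}=0$. This is the hypothesis of Theorem 2, except that signs are not prescribed and zeros are allowed. Termination at step $0$ means that $V\equiv\lambda-B$.

\st{Theorem 3.}{Let $V\in C_\Lambda^\infty$ and let $\eta>0$ be any real number. For every eigenvalue $\lambda$ of {\rm (0.1)} exactly one of the following holds.

{\rm (I)} $d(\lambda)=1$, the Laplace chain of $(V,\lambda)$ terminates at some step $m$, the potential $V$ is real analytic, and
$$
\lambda=V_0+(2m+1)B+2Bn/\eta\quad\text{for some }n\in\Z_+.
\eqno(0.3)
$$

{\rm (II)} The number of states per cell $\eta\,d(\lambda)$ is an integer between $1$ and $\eta/2$.

\noindent Conversely, if the Laplace chain of $(V,\lambda)$ terminates, then $\lambda$ is an eigenvalue of type {\rm (I)}.}

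No spectral gap around $\lambda$ is assumed. Since $\nu$ is locally finite and each eigenvalue has $d(\lambda)\geqslant\min(1,1/\eta)$, we obtain the following.

\st{Corollary.}{For $V\in C^\infty_\Lambda$ and any flux, every bounded interval contains only finitely many eigenvalues of {\rm (0.1)}. If $\eta<2$, then $\lambda$ is an eigenvalue if and only if the Laplace chain of $(V,\lambda)$ terminates. In particular, if $\eta<2$ and $V$ is not real analytic, there are no eigenvalues and the integrated density of states is continuous.}

The next theorem requires no periodicity.

\st{Theorem 4.}{Let $V_\omega$ be a stationary potential and let $\lambda\in\R$. Then $d(\lambda)\leqslant1$, and the following statements hold.

{\rm (1)} $d(\lambda)=1$ if and only if the Laplace chain of $(V_\omega,\lambda)$ terminates almost surely. In this case $V_\omega$ is almost surely real analytic.

{\rm (2)} If $d(\lambda)<1$ and
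$$
\int_{0<|t-\lambda|<1}\ln|t-\lambda|\,d\nu(t)>-\infty,
\eqno(0.4)
$$
then $d(\lambda)\leqslant1/2$.}

Condition (0.4) holds at every isolated point of the spectrum. Part (1) shows that a whole Landau band can collapse to a point only through a terminating chain. To pass from Theorem 4 to Theorem 3 we need the following result, a magnetic continuum analogue of the log-H\"older estimate of Craig and Simon [7].

\st{Theorem 5.}{If $V\in C_\Lambda^\infty$, then {\rm (0.4)} holds for every $\lambda\in\R$ and every flux $\eta>0$.}

We do not know whether (0.4) can be omitted in Theorem 4(2). We do not address the existence of eigenvalues of type (II), nor the type of the continuous spectrum.
\vskip 0.3cm

{\bf 0.4. Chains with zeros.} For $1/\eta\in\mathbb N$ the numbers (0.3) are shifted Landau levels, in agreement with Theorem 1. For other fluxes the last term in (0.3) cannot be dropped, as the following example shows.

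Let $0<\eta<1$ and $\varrho=4\pi(1+\eta)<8\pi$. Let $h\geqslant0$ be a smooth periodic function with $\Delta\ln h=4\pi(\sum_{\gamma\in\Lambda}\delta_\gamma-|K|^{-1})$. On the torus $\R^2/\Lambda$, functions with zero mean satisfy the Moser--Trudinger inequality $\ln\int e^v\leqslant(16\pi)^{-1}\int|\nabla v|^2+C$ [8]. Therefore $\frac12\int|\nabla v|^2-\varrho\ln\int he^v$ has a smooth minimizer $v$ among such functions. Put
$$
V=\varrho|K|^{-1}-\varrho\,he^v\Big/\!\int_Khe^v,\qquad\lambda=3B+2B/\eta.
$$
Then $V_0=0$, and the Euler equation says that $\W^{(1)}=0$ outside $\Lambda$. By Theorem 3, $\lambda$ is an eigenvalue. It is not a Landau level unless $1/\eta\in\mathbb N$.
\vskip 0.3cm

The proofs use complex quasimomenta, following Thomas [9]. The determinant of a Bloch fibre is replaced by a Fuglede--Kadison determinant [10], which plays the role of the Ronkin function [11]. Section 1 contains preliminaries. In Section 2 we use the determinant to bound from above the Dirichlet integral of the eigenprojection at complex quasimomentum. Section 3 bounds it from below by means of the Chern number. Theorem 5 is proved in Section 4. Laplace chains are studied in Section 5, and Theorems 3 and 4 are proved in Section 6.

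\section{Some auxiliary results}

After a dilation we may assume that $B=2$, so that $\eta=|K|/\pi$. Fix $\lambda$ and write $d=d(\lambda)$. Let $z=x_1+ix_2$, $\partial=\partial/\partial z$, and
$$
a=\db+x_1,\quad a^*=-\partial+x_1,\quad W=\tfrac14(V_\omega+2-\lambda),\quad L=a^*a+W.
$$
Then $[a,a^*]=1$ and $\widehat H_B+V_\omega-\lambda=4L$. Let $\Pi_n$ be the projection onto $\ker(a^*a-n)$; its kernel satisfies $\Pi_n(x,x)=1/\pi$. Put
$$
\Pi=\Pi_0,\quad\Gamma=(a^*a+1)^{-1},\quad b=a^*\Gamma,\quad c_W=\sup|W|,
$$
and $P^\perp=1-P$ for any projection $P$. We have $ab=1$, $ba=\Pi^\perp$, $\|b\|\leqslant1$ and $\|ba^*\|\leqslant1$. The operator $\Gamma$ is bounded from $L^2$ to $L^\infty$. Constants $C$ never depend on $\omega$.
\vskip 0.3cm

{\bf 1.1. The trace.} Let $\mathcal N$ be the von Neumann algebra of bounded measurable families $Y=(Y_\omega)$ that are covariant under magnetic translations. The formula $\T(Y)=\pi\,\E\Tr(\one_{[0,1]^2}Y_\omega\one_{[0,1]^2})$ defines a faithful normal semifinite trace on $\mathcal N$ (see [12]), and $\T(\Pi_n)=1$. We put $\|Y\|_2^2=\T(Y^*Y)$.

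The dimension of a covariant family of closed subspaces is the trace of the corresponding projection. The rank of an operator is the dimension of the closure of its range. The rank--nullity formula and the min-max principle hold for this dimension [13]. In particular, $\T\one_{[0,r]}(|Y|)$ is the largest dimension of a subspace on which $\|Y\psi\|\leqslant r\|\psi\|$.

An element with $\|Y\|_2<\infty$ has an integral kernel. Its {\it Dirichlet integral} is
$$
\D(Y)=\int|h|^2p_Y(h)\,dh,\qquad p_Y(h)=\pi\,\E\int_{[0,1]^2}|Y(x,x-h)|^2dx.
$$
Thus $\|Y\|_2^2=\int p_Y$ and $\D(Y)=\|[x_1,Y]\|_2^2+\|[x_2,Y]\|_2^2$. By Fatou's lemma, $\D$ is lower semicontinuous with respect to $\|\cdot\|_2$.

For $s\in\C$ let $U_s=e^{sz-\bar s\bar z}$. Conjugation by this unitary operator preserves $\mathcal N$, $\T$ and $\D$, and $U_saU_s^*=a+\bar s$.
\vskip 0.3cm

{\bf 1.2. The operators $L_s$.} On the domain of $a^*a$ define
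$$
L_s=L+sa=(a^*+s)a+W,\qquad s\in\C.
$$
Formally $L_s=e^{sz}Le^{-sz}$. The operators $L_s$ are closed, and
$$
L_s^*=U_sL_{-s}U_s^*.
\eqno(1.1)
$$
Let $P_s$ be the projection onto $\ker L_s$ and let $N_s(r)=\T\one_{[0,r]}(|L_s|)$. A superscript $0$ refers to the case $W=0$.

\st{Lemma 1.}{For all $s$ we have $N_s^0(r)\leqslant1+2r$ and
$$
\|\Pi^\perp\psi\|\leqslant\|a\psi\|\leqslant\|L_s^0\psi\|,\qquad|s|\,\|\Pi^\perp\psi\|\leqslant2\|L_s^0\psi\|.
\eqno(1.2)
$$}

\pf Since $a^*+s=U_sa^*U_s^*$, we have
$$
\|L_s^0\psi\|^2=\sum_n(n+1)\|\Pi_nU_s^*a\psi\|^2,\qquad\|a\psi\|^2=\sum_nn\|\Pi_n\psi\|^2.
$$
This gives the first chain of inequalities in (1.2). The last inequality follows from $s\Pi^\perp\psi=bL_s^0\psi-ba^*a\psi$.

Suppose that $\Pi_n\psi=0$ for $n\leqslant r$ and $\Pi_nU_s^*a\psi=0$ for $n+1\leqslant r$. These conditions have codimension at most $1+2r$. They imply $\|L_s^0\psi\|>r\|\psi\|$ unless $\psi=0$, which proves the bound on $N_s^0$.\eop

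Define
$$
\Psi_0=\Pi,\qquad\Psi_{j+1}=-bL\Psi_j.
$$
Since $[a,W]=\db W$ and $[a^*,W]=-\partial W$, all the operators $(a^*a)^k\Psi_j$ belong to $\mathcal N$. Hence the functions $\Psi_j\chi$ are smooth, and
$$
\sup_x|a^k\Psi_j\chi(x)|\leqslant C_{jk}\|\chi\|.
\eqno(1.3)
$$
Moreover $a\Psi_0=0$, $a\Psi_{j+1}=-L\Psi_j$ and $\Pi\Psi_{j+1}=0$. Therefore
$$
L_s\sum_{j=0}^ks^{-j}\Psi_j=s^{-k}L\Psi_k.
\eqno(1.4)
$$

\st{Lemma 2.}{For large $|s|$ we have $N_s(1)\leqslant1$ and $\|\Pi^\perp P_s\|\leqslant2c_W/|s|$. For every $k$ there is $C_k$ such that $N_s(C_k|s|^{-k})\geqslant1$ for all $s\neq0$.}

\pf By (1.2), $|s|\,\|\Pi^\perp\psi\|\leqslant2\|L_s\psi\|+2c_W\|\psi\|$. This gives the bound on $\Pi^\perp P_s$. It also shows that, for large $|s|$, the projection $\Pi$ is injective on every subspace on which $\|L_s\psi\|\leqslant\|\psi\|$. So $N_s(1)\leqslant1$.

The sum in (1.4) does not decrease the norms of vectors from $\Ran\Pi$. Its range is therefore a closed subspace of dimension one, and the last statement follows from (1.4).\eop

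\section{The regularized determinant}

For $u>0$ put
$$
G_u=(L_s^*L_s+u)^{-1},\qquad G_u'=(L_sL_s^*+u)^{-1},\qquad X_u=uG_u.
$$
The operators $G_u$ and $G_u'$ have finite trace, by Lemma 1 and (1.1). Define
$$
f_u(s)=\T\ln\frac{L_s^*L_s+u}{L_s^*L_s+1}=\int_1^u\T(G_v)\,dv,
$$
$$
q_u(Y)=u\,\|G_u'^{\,1/2}YG_u^{1/2}\|_2^2,\qquad e_u(s)=\tfrac12\bigl(q_u(a)+q_u(a^*+s)\bigr).
$$

\st{Lemma 3.}{The function $f_u$ is smooth, and $\partial_s\db_sf_u=e_u-e_1$. Its second derivative in any unit direction is at least $-4e_1$. Moreover,
$$
\D(X_u(s))+\D(X_u(-s))\leqslant2e_u(s).
\eqno(2.1)
$$}

\pf Consider more generally $M=(a^*+s)(a+t)+W$, and define $G=G_u$, $G'=G'_u$ and $f_u(s,t)$ in the same way for $M$. The operator $M\Gamma$ is a polynomial in $s,t$ with bounded coefficients. We have
$$
G=\Gamma\bigl((M\Gamma)^*M\Gamma+u\Gamma^2\bigr)^{-1}\Gamma,
$$
where the middle factor is bounded and $\|\Gamma\|_2<\infty$. So $G$ is smooth in the trace norm, and $MG$ is smooth in the norm $\|\cdot\|_2$.

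Let $(s,t)$ move along a complex line with parameter $\zeta$, and put $Y=\partial_\zeta M$. Then
$$
\db_\zeta G=-GY^*MG,\qquad\partial_\zeta G=-GM^*YG,\qquad\partial_\zeta(MG)=uG'YG.
$$
Using $MG^2M^*=G'-uG'^2$, we obtain
$$
\partial_\zeta\db_\zeta\T(G)=\T\bigl((G'-uG'^2)YGY^*\bigr)-u\,\T(G'YG^2Y^*)=\partial_uq_u(Y).
$$
Integration in $u$ gives
$$
\partial_\zeta\db_\zeta f_u=q_u(Y)-q_1(Y).
\eqno(2.2)
$$

Conjugation by the operators $U_k$ shows that $f_u(s,t)=f_u(s-\bar t)$. Apply (2.2) at $t=0$ to the two coordinate lines, where $Y=a$ and $Y=a^*+s$, and average. This gives $\partial_s\db_sf_u=e_u-e_1$.

Next let $|c|=1$ and take the line $(s+\zeta c/2,-\zeta\bar c/2)$. On it the function equals $f_u(s+c\operatorname{Re}\zeta)$. At $\zeta=0$ we have $Y=(ca-\bar c(a^*+s))/2$, so $q_1(Y)\leqslant e_1$. The bound on the second derivative follows from (2.2).

To prove (2.1), let $Q$ be the projection in $L^2\oplus L^2$ onto $\{(\sqrt u\,\psi,M\psi)\}$. Its diagonal blocks are $uG$ and $1-uG'$. The ranges of $Q$ and $Q^\perp$ are the ranges of the isometries
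$$
\mathcal V=(\sqrt u,M)^TG^{1/2},\qquad\mathcal V'=(-M^*,\sqrt u)^TG'^{\,1/2}.
$$
Differentiate the identity $Q(\sqrt u\,\psi,M\psi)^T=(\sqrt u\,\psi,M\psi)^T$ with respect to a real parameter. We get $\mathcal V'^*\dot Q\mathcal V=\sqrt u\,G'^{\,1/2}\dot MG^{1/2}$. Since $\dot Q$ is self-adjoint and off-diagonal with respect to $Q$, it follows that $\|\dot Q\|_2^2=2q_u(\dot M)$.

Apply this to $M=e^{ikx_l}L_se^{-ikx_l}$ at $k=0$, for $l=1,2$. Since $[z,L_s]=a$ and $[\bar z,L_s]=-(a^*+s)$, the parallelogram law gives $\sum_l\|[x_l,Q]\|_2^2=2e_u$. We keep only the diagonal blocks and use (1.1) to obtain (2.1).\eop

Let $\langle f\rangle_R$ be the mean of $f$ over the circle $|s|=R$, and let
$$
J_R[f]=\frac2\pi\int_{|s|<R}f(s)\ln\frac R{|s|}\,d^2s.
$$
Then $J_R[1]=R^2$. By Jensen's formula and Lemma 3,
$$
J_R[e_u]=J_R[e_1]+\langle f_u\rangle_R-f_u(0).
\eqno(2.3)
$$

\st{Lemma 4.}{The function $e_1$ is bounded, and $J_R[e_1]\leqslant R^2+C\ln R$ for $R\geqslant2$.}

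\pf First let $W=0$. By (1.1), the value of $q_u(a^*+s)$ at $s$ equals the value of $q_u(a)$ at $-s$. Lemma 1 gives $\T(X_u^0)\leqslant1+\pi\sqrt u$ and $\|a(G_u^0)^{1/2}\|\leqslant1$. Hence
$$
e_u^0\leqslant1+\pi\sqrt u.
\eqno(2.4)
$$
The operator $|L_s^0|$ has a kernel of dimension one and no spectrum in $(0,1)$. So $f_u^0=\ln u+O(1)$ uniformly in $s$ and $u\leqslant1$. Letting $u\to0$ in (2.3), we get $J_R[e_1^0]\leqslant R^2+C$.

From $\|a\psi\|^2=(\psi,L_s^0\psi)-s(\psi,a\psi)$ we also obtain
$$
\|a\psi\|^2\leqslant2\|\psi\|\,\|L_s^0\psi\|+|s|^2\|\psi\|^2.
$$
For $u=R^4$ and $|s|\leqslant R$ this gives $\|a(G_u^0)^{1/2}\|^2\leqslant2R^{-2}$, and therefore $e_u^0\leqslant C$.

Now let $W$ be arbitrary. Comparison of quadratic forms gives $G_u\leqslant(1+c_Wu^{-1/2})^2G_u^0$, and the same holds for $G_u'$. Thus $e_u\leqslant(1+c_Wu^{-1/2})^4e_u^0$. By (2.4), $e_1$ is bounded. For $u=R^4$ we get $J_R[e_u-e_u^0]\leqslant C$.

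Let $\mu(\tau)=\inf\{r:N_s(r)>\tau\}$. Then $|\mu-\mu^0|\leqslant c_W$ and $\mu^0(\tau)\geqslant(\tau-1)/2$, and
$$
f_u=\int_0^\infty\ln\frac{\mu(\tau)^2+u}{\mu(\tau)^2+1}\,d\tau.
$$
For $u\geqslant1$ the derivative of the integrand in $\mu$ is at most $C\min((1+\mu)^{-1},u(1+\mu)^{-3})$ in absolute value. So $|f_u-f_u^0|\leqslant C\ln R$ for $u=R^4$, uniformly in $s$. Subtracting the identities (2.3) for $W$ and for $0$, we get $J_R[e_1-e_1^0]\leqslant C\ln R$.\eop

Fix $C_0>2\sup e_1$. By Lemma 3, $f_u(s)+C_0|s|^2$ is convex for every $u$.

\st{Lemma 5.}{$\T(P_s)=d$ for all $s\in\C$, and $d\leqslant1$.}

\pf As $u\to0$, we have $f_u(s)/|\ln u|\to-\T(P_s)$ at every point. So $-\T(P_s)$ is a convex nonpositive function on $\C$, and hence is constant. Lemma 2 gives $d\leqslant1$.\eop

For $0<u\leqslant1$ put
$$
g_u(s)=f_u(s)-d\ln u=\int_{r>0}\ln\frac{r^2+u}{r^2+1}\,dN_s(r).
$$
This function is nonpositive and decreases as $u\downarrow0$. Condition (0.4) means that $\inf_ug_u(0)>-\infty$.

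\st{Lemma 6.}{Assume {\rm (0.4)}. Then $\D(P_s)<\infty$ for almost all $s$. If $\D(P_s)\geqslant1$ for almost all $s$ outside some disc, then $d=1$.}

\pf By Lemmas 2 and 5, for every $k$ and all sufficiently large $|s|$,
$$
\lim_{u\to0}g_u(s)\leqslant2(1-d)\ln(C_k|s|^{-k}).
$$
We have $\|X_u(s)-P_s\|_2\to0$ as $u\to0$. Fatou's lemma, (2.1), (2.3) and Lemma 4 therefore give, for large $R$,
$$
J_R[\D(P_s)]\leqslant\liminf_{u\to0}J_R[e_u]\leqslant R^2+C\ln R+2(1-d)\ln(C_kR^{-k}).
$$
Here $C$ does not depend on $k$. This proves the first statement.

If $\D(P_s)\geqslant1$ outside a disc, then $J_R[\D(P_s)]\geqslant R^2-C'\ln R$. Letting $R\to\infty$, we obtain $2k(1-d)\leqslant C+C'$ for all $k$. Hence $d=1$.\eop

\section{Projections with finite Dirichlet integral}

Let $P\in\mathcal N$ be a projection with $\T(P)<\infty$ and $\D(P)<\infty$. The elements $S_l=[x_l,P]$ satisfy $PS_l=S_lP^\perp$. Put
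$$
\D_+=\|P^\perp[\bar z,P]\|_2^2,\qquad\D_-=\|P^\perp[z,P]\|_2^2.
$$
The Chern number of $P$ is $\sigma(P)=2i\,\T(P[S_1,S_2])$. A direct expansion gives the standard relations
$$
\D(P)=\D_++\D_-,\qquad\sigma(P)=\D_+-\D_-,\qquad\D(P)\geqslant|\sigma(P)|.
\eqno(3.1)
$$
For example, $\sigma(\Pi)=\D(\Pi)=1$.

\st{Lemma 7.}{If $\sigma(P)=0$ and $\|\Pi^\perp P\|\leqslant\delta\leqslant1/2$, then
$$
\D(P)\geqslant2\,\T(P)\,(1-2\delta^2)^2(1+\delta)^{-2}.
$$}

\pf Let $Y=\Pi a$, so that $\|Y\|=1$ and $Y=Y\Pi^\perp$. Since $\bar z-a^*$ commutes with $a$ and $a^*$, we have $[Y,\bar z]=[Y,a^*]=\Pi_0-\Pi_1$. Integrating by parts and splitting $[\bar z,P]$ into its two off-diagonal parts, we get
$$
(1-2\delta^2)\T(P)\leqslant\T(P[Y,\bar z])=\T([\bar z,P]Y)\leqslant\D_+^{1/2}\|PY\|_2+\D_-^{1/2}\|YP\|_2.
$$
By (3.1), the right-hand side is at most $(1+\delta)(\D(P)\T(P)/2)^{1/2}$.\eop

Fix an even Schwartz function $\rho\geqslant0$ on $\R^2$ such that $\widehat\rho(0)=\int\rho=1$ and $\widehat\rho$ is supported in the unit disc. Define
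$$
Y^{(r)}=\int r^2\rho(rk)\,e^{i(k,x)}Ye^{-i(k,x)}\,dk.
$$
This operation preserves positivity and the trace, and it multiplies the kernel by $\widehat\rho((x-y)/r)$. So $Y^{(r)}$ has {\it range} $r$, meaning that its kernel vanishes for $|x-y|>r$. Moreover $\|[x_l,Y^{(r)}]\|\leqslant Cr\|Y\|$. If $\D(Y)<\infty$, then $\D(Y^{(r)})\leqslant\D(Y)$ and $\D(Y-Y^{(r)})\to0$ as $r\to\infty$.

The next lemma is due to Bellissard, van Elst and Schulz-Baldes [14] in the lattice setting. We give a proof in the continuum.

\st{Lemma 8.}{$\sigma(P)\in\Z$.}

\pf Let $n:\R^2\to S^2$ be a smooth map of degree one that is constant outside a disc, and let $n^R(x)=n(x/R)$. With the Pauli matrices $\tau_j$, put
$$
D_j=[n_j^R,P],\quad D=\sum_jD_j\tau_j,\quad Y=\tfrac12P\Bigl(1+\sum_jn_j^R\tau_j\Bigr)P.
$$
Below, $\Tr$ and $\|\cdot\|_{HS}$ are the ordinary trace and Hilbert--Schmidt norm.

From the kernel we see that $\E\|[n_j^R,Z]\|_{HS}^2\leqslant C\D(Z)$. Expanding $n_j$ in a Fourier integral gives $\|[n_j^R,P^{(r)}]\|\leqslant Cr/R$. Writing $P=P^{(r)}+(P-P^{(r)})$, we conclude that, as $R\to\infty$, the norm $\|D\|_{HS}$ is bounded in probability and $\|D\|\to0$ in probability.

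Let $Y_\infty$ be the projection obtained from $Y$ by replacing $n^R$ with its value at infinity. Then $Y-Y_\infty$ is of trace class, and its trace is zero because the $\tau_j$ are traceless. Also $Y-Y^2=-\frac14PD^2$. For $0\leqslant y\leqslant1$ we have
$$
|\one_{(1/2,1]}(y)-y-(2y-1)(y-y^2)|\leqslant C(y-y^2)^2.
$$
If the difference of two projections is of trace class, its trace is an integer [15]. Applying this to $\one_{(1/2,1]}(Y)-Y_\infty$, we find that
$$
I_R=\Tr\bigl((2Y-1)(Y-Y^2)\bigr)=-\frac i2\sum_{j,k,l}\varepsilon_{jkl}\Tr(n_j^RD_kP^\perp D_l)
$$
lies within $C\|D\|^2\|D\|_{HS}^2$ of an integer.

By Taylor's formula,
$$
\E\Bigl\|D_k-\sum_m\frac{\partial n_k^R}{\partial x_m}S_m\Bigr\|_{HS}^2\leqslant C\int|h|^2\min(1,|h|^2R^{-2})\,p_P(h)\,dh\to0.
$$
The same holds with the order of the two factors reversed. Hence, up to an error tending to zero in $L^1(\Omega)$,
$$
I_R=-\frac i2\int R^{-2}j(x/R)\,\gamma(x)\,dx.
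$$
Here $j=n\cdot(\partial n/\partial x_1\times\partial n/\partial x_2)$ has integral $4\pi$. The function $\gamma$ is the diagonal of the kernel of $S_1P^\perp S_2-S_2P^\perp S_1$; it is a stationary integrable field with mean $\pi^{-1}\T(P[S_1,S_2])$. The mean ergodic theorem gives $I_R\to-\sigma(P)$ in $L^1(\Omega)$. So $\sigma(P)$ is an integer.\eop

In the rest of this section $V$ is periodic. Then $\mathcal N$ is the algebra of bounded operators commuting with the magnetic translations by $\Lambda$, and $\eta\T(Y)=\Tr(\one_KY\one_K)$. We use the gap labelling theorem in the following form (see [16,17,18], and the discussion in [19]).

{\it If $Y\in\mathcal N$ is nonnegative, has finite range and finite trace, and $1/2$ is not in its spectrum, then $Q=\one_{(1/2,\infty)}(Y)$ satisfies}
$$
\sigma(Q)\in\Z,\qquad\eta\bigl(\T(Q)-\sigma(Q)\bigr)\in\Z.
\eqno(3.2)
$$
Indeed, such $Y$ lie in the rotation algebra with angle $\eta$ tensored with the compact operators. The pair $(\eta\T,\sigma)$ maps the $K_0$-group of this algebra onto the lattice generated by $(1,0)$ and $(\eta,1)$, the latter being its value on $\Pi$.

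We need a quantitative version of (3.2) for approximate projections. The idea of smoothing at a well chosen scale comes from the approximation of two-dimensional $H^1$ maps by Schoen and Uhlenbeck [20].

\st{Lemma 9.}{Let $V$ be periodic. For every $E>0$ there is $C_E$ with the following property. If $X\in\mathcal N$, $0\leqslant X\leqslant1$, $\T(X)<\infty$ and $\D(X)\leqslant E$, then
$$
|\T(X)-k-n/\eta|\leqslant C_E\,\T(X-X^2)
$$
for some integers $k,n$ with $|k|\leqslant C_E$. If $X$ is a projection, then {\rm (3.2)} holds for $Q=X$.}

\pf Let $Y\geqslant0$ have range $2r$, where $r\geqslant1$. Decompose $Y$ into blocks corresponding to pairs of cells. Each block has norm at most $\eta\T(Y)$, and each row contains $O(r^2)$ nonzero blocks. Hence
$$
\|Y\|\leqslant Cr^2\,\T(Y).
\eqno(3.3)
$$
For self-adjoint $Y$ put
$$
\mathrm{Var}_rY=(Y^2)^{(r)}-(Y^{(r)})^2=\int r^2\rho(rk)\bigl(e^{i(k,x)}Ye^{-i(k,x)}-Y^{(r)}\bigr)^2dk.
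$$
This operator is nonnegative and has range $2r$. Its trace is at most $C\int\min(1,|h|^2r^{-2})p_Y(h)\,dh$.

Let $\theta=\T(X-X^2)$ and $Z_r=X^{(r)}-(X^{(r)})^2$. Then $Z_r=(X-X^2)^{(r)}+\mathrm{Var}_rX$, so
$$
\T(Z_r)\leqslant\theta+CEr^{-2}.
\eqno(3.4)
$$
For $\kappa\geqslant2$ we have
$$
\mathrm{Var}_rX\leqslant2\,\mathrm{Var}_rX^{(r/\kappa)}+2\,\mathrm{Var}_r(X-X^{(r/\kappa)}).
$$
The first term has norm at most $C\kappa^{-2}$, because $\|[x_l,X^{(r/\kappa)}]\|\leqslant Cr/\kappa$. Apply (3.3) to the second term and to $(X-X^2)^{(r)}$. For $r\geqslant1$ we obtain
$$
\|Z_r\|\leqslant C\Bigl(r^2\theta+\kappa^{-2}+\int|h|^2\beta_r(h)\,p_X(h)\,dh\Bigr),
\eqno(3.5)
$$
where $\beta_r(h)=\min(1,\ r^2|h|^{-2},\ \kappa^2|h|^2r^{-2})$. Fix $\kappa$ so that the second term in (3.5) contributes at most $1/24$.

Suppose that $\theta>0$, and let $r_j=c\,\theta^{-1/2}\kappa^j$. We have $\sum_j\beta_{r_j}(h)\leqslant4$ for all $h$. So there is $J$, depending only on $E$, such that the third term contributes at most $1/24$ for some $r=r_j$ with $0\leqslant j\leqslant J$. Choose $c$, depending only on $E$, so small that the first term contributes at most $1/24$ for all these $j$. If $r_0<1$, then $\theta>c^2$ and the claim is trivial with $k=0$.

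Otherwise $\|Z_r\|\leqslant1/8$ for the chosen $r$, and the spectrum of $X^{(r)}$ is at distance at least $1/3$ from $1/2$. Let $Q_r=\one_{(1/2,\infty)}(X^{(r)})$. Then
$$
[x_l,Q_r]=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta-X^{(r)})^{-1}[x_l,X^{(r)}](\zeta-X^{(r)})^{-1}d\zeta.
\eqno(3.6)
$$
Hence $|\sigma(Q_r)|\leqslant\D(Q_r)\leqslant CE$. By (3.4),
$$
|\T(Q_r)-\T(X)|\leqslant2\,\T(Z_r)\leqslant C_E\,\theta.
$$
The claim now follows from (3.2).

Finally let $\theta=0$. The integral in (3.5) tends to zero as $r\to\infty$, so $Q_r$ is defined for all large $r$. By (3.4), $\T(Q_r)\to\T(X)$. The resolvents in (3.6) are uniformly bounded, and their differences from $(\zeta-X)^{-1}$ tend to zero in $\|\cdot\|_2$. It follows that $Q_r\to X$ and $[x_l,Q_r]\to[x_l,X]$ in this norm. Hence $\sigma(Q_r)\to\sigma(X)$, and (3.2) passes to the limit.\eop

\section{The proof of Theorem 5}

For $\ell\geqslant0$ write $u=e^{-\ell}$ and put
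$$
F(\ell,s)=g_u(s)-C_0|s|^2,\qquad h(\ell)=\max_{s\in\C}F(\ell,s).
$$
Since $g_u\leqslant0$, the maximum is attained at some point $s_\ell$. Direct differentiation gives
$$
\partial_\ell F=d-\T(X_u)\leqslant0,\qquad\partial_\ell^2F=\T(X_u-X_u^2)\geqslant0.
$$
So $h$ is convex and nonincreasing. Since $0\geqslant h(\ell)\geqslant F(\ell,0)=o(\ell)$, we have $h'(\ell)\to0$ as $\ell\to\infty$.

For almost every $\ell$ the function $h$ has a second order Taylor expansion at $\ell$. There it touches $F(\cdot,s_\ell)$ from above. Thus $X=X_u(s_\ell)$ satisfies
$$
\T(X)-d=-h'(\ell),\qquad\T(X-X^2)\leqslant h''(\ell).
\eqno(4.1)
$$
At the maximum point $\partial_s\db_sF\leqslant0$, which means that $e_u(s_\ell)\leqslant e_1(s_\ell)+C_0$. By (2.1), $\D(X)\leqslant E$ with $E$ independent of $\ell$.

The set $\Sigma=\{k+n/\eta:\ k,n\in\Z,\ |k|\leqslant C_E\}$ has no accumulation points. Since $\T(X)\to d$, for large $\ell$ no point of $\Sigma$ is closer to $\T(X)$ than $d$ is. Lemma 9 and (4.1) therefore give
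$$
-h'(\ell)\leqslant C_E\,h''(\ell)\quad\text{for almost all }\ell\geqslant\ell_0.
$$
Integrating, we get $h(\ell_0)-h(\ell)\leqslant-C_Eh'(\ell_0)$. So $h$ is bounded below.

It remains to return to $s=0$. The function $g_u(s)+C_0|s|^2$ is convex. Comparing its values at $0$, $s_\ell$ and $2s_\ell$, and using $g_u(2s_\ell)\leqslant0$, we find
$$
g_u(0)\geqslant2g_u(s_\ell)-2C_0|s_\ell|^2=2h(\ell).
$$
Hence $\inf_ug_u(0)>-\infty$, which is (0.4). Theorem 5 is proved.

\section{Laplace chains and Wronskians}

In this section $\omega$ is fixed. The link between terminating Laplace chains and linear dependence of solutions is classical; see [5] for the history. We need a version that allows zeros.

Let $\Phi=e^{-|z|^2/2+ix_1x_2}\in\Ran\Pi$. Then $a(\Phi v)=\Phi\,\db v$ and $L(\Phi v)=\Phi\,\mathcal Lv$, where
$$
\mathcal L=(\bar z-\partial)\db+W.
$$
The functions $\xi_j=\Phi^{-1}\Psi_j\Phi$ satisfy
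$$
\xi_0=1,\qquad\db\xi_{j+1}=-\mathcal L\xi_j.
\eqno(5.1)
$$
In particular $\db\xi_1=-W$.

For an open set $O$, let $M_n(O)$ be the set of sums $\sum_{j\leqslant n}f_j\xi_j$ with $f_j$ holomorphic in $O$. For holomorphic $f$ we have
$$
-\mathcal L(f\xi_j)=\db(f\xi_{j+1}+f'\xi_j).
$$
By induction this gives two facts.

(A) If $\chi\in\Ran\Pi$, then $\chi/\Phi$ is entire and $\Phi^{-1}\Psi_j\chi-(\chi/\Phi)\xi_j\in M_{j-1}(\C)$, where $M_{-1}=\{0\}$.

(B) If $\xi_{n+1}\in M_n(O)$, then $\xi_j\in M_n(O)$ for all $j$.

\noindent Introduce the Wronskians
$$
w_n=\det(\db^{\,i}\xi_j)_{0\leqslant i,j\leqslant n},\qquad w_{-1}=w_0=1.
$$

(C) If $w_n\neq0$ and $w_{n+1}=0$ throughout $O$, then $\xi_{n+1}\in M_n(O)$.

\noindent Indeed, the equations $\db^{\,i}\xi_{n+1}=\sum_{j\leqslant n}f_j\db^{\,i}\xi_j$, $i\leqslant n+1$, have a unique solution $(f_j)$. Differentiating those with $i\leqslant n$ gives $\db f_j=0$.

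(D) If $w_n=0$ on an open set, then $w_j=0$ there for all $j\geqslant n$.

\noindent To see this, take any nonempty open subset and the least $i$ such that $w_{i+1}$ vanishes on it. By (C) and (B), all $w_j$ with $j>i$ vanish on the part where $w_i\neq0$. So each $w_j$, $j\geqslant n$, vanishes on a dense subset.

Put $W^{(j)}=\W^{(j)}/4$.

\st{Lemma 10.}{On an open set, the functions $W^{(0)},\dots,W^{(n-1)}$ have no zeros if and only if $w_1,\dots,w_n$ have no zeros. In this case
$$
w_n=\prod_{j<n}(-W^{(j)})^{n-j},\quad W^{(n)}=W+n-\partial\db\ln|w_n|,\quad w_{n+1}=-W^{(n)}\frac{w_n^2}{w_{n-1}}.
$$}

\pf Let $(\xi_j)$ satisfy (5.1) for a more general operator $\mathcal L=(A-\partial)\db+W$, where $W$ has no zeros. Put
$$
\widetilde\xi_j=-W^{-1}\db\xi_{j+1},\qquad\widetilde A=A-\partial\ln|W|.
$$
Then $\widetilde\xi_0=1$, and (5.1) gives $\widetilde\xi_{j+1}=-(\widetilde A-\partial)\widetilde\xi_j+\xi_{j+1}$. Applying $\db$, we see that $(\widetilde\xi_j)$ satisfies (5.1) with coefficients $\widetilde A$ and $\widetilde W=W+\db\widetilde A$. The Wronskians are related by $w_n=(-W)^n\widetilde w_{n-1}$.

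Starting from $A=\bar z$, this procedure produces the potentials
$$
W^{(j)}=W^{(j-1)}+1-\partial\db\ln|W^{(0)}\cdots W^{(j-1)}|.
$$
This recursion is equivalent to (0.2). The lemma follows by induction.\eop

\st{Lemma 11.}{The Laplace chain terminates at step $m$ if and only if $w_m\not\equiv0$ and $w_{m+1}\equiv0$. In this case the set $Z$ of zeros of $w_m$ is discrete, and there are positive integers $n_\zeta$ such that
$$
\partial\db\ln|w_m|=W+m+\pi\sum_{\zeta\in Z}n_\zeta\delta_\zeta.
\eqno(5.2)
$$
Moreover, $W$ is real analytic.}

\pf Termination implies the conditions on $w_m$ and $w_{m+1}$ by Lemma 10 and continuity.

Assume these conditions. By (D), the open set $O=\{w_1\cdots w_m\neq0\}$ is dense in $\C\setminus Z$. By Lemma 10, $W^{(m)}=0$ on $O$. By continuity, $w_m$ is real and
$$
\partial\db\ln|w_m|=W+m\quad\text{on }\C\setminus Z.
$$
The function $\ln|w_m|+c_W|z|^2$ is upper semicontinuous, and it is subharmonic where it is finite. Hence it is subharmonic on $\C$, and it is not identically $-\infty$. So $Z$ has empty interior, $O$ is dense, and the chain terminates at step $m$.

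The circular means of a subharmonic function are convex in $\ln r$. Therefore $w_m$ cannot vanish to infinite order. Let $p$ be its lowest homogeneous Taylor term at $\zeta\in Z$, written in the variables $y=z-\zeta$ and $\bar y$. The identity
$$
w_m\,\partial\db w_m-\partial w_m\,\db w_m=(W+m)w_m^2
$$
gives $p\,\partial\db p=\partial p\,\db p$. So $\partial p/p$ is a rational function of $y$ alone, homogeneous of degree $-1$. Hence $p$ is a monomial, and since it is real, $p=c|y|^{2n_\zeta}$. Thus $\zeta$ is an isolated zero, and $\ln|w_m|-n_\zeta\ln|y|^2$ is bounded near $\zeta$. This proves (5.2).

Finally fix any $\zeta\in\C$, with $n_\zeta=0$ if $\zeta\notin Z$. By (B) and (C), all $\xi_j$ belong to $M_m(\C\setminus Z)$. By Cramer's rule their coefficients have poles of order at most $2n_\zeta$ at $\zeta$. So the germs of all $\xi_j$ lie in one finitely generated module over the Noetherian ring of holomorphic germs at $\zeta$. Consequently $\xi_{n+1}=\sum_{i\leqslant n}f_i\xi_i$ near $\zeta$, for some $n\geqslant1$ and some holomorphic $f_i$. Equations (5.1) become
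$$
\partial\db\xi_j=\bar z\,\db\xi_j+\db\xi_{j+1}-\xi_j\,\db\xi_1,\qquad j=1,\dots,n,
$$
with $\db\xi_{n+1}=\sum f_i\db\xi_i$. This is a closed analytic elliptic system for $\xi_1,\dots,\xi_n$. Its smooth solutions are real analytic [21], and hence so is $W=-\db\xi_1$.\eop

\section{The proofs of Theorems 3 and 4}

Consider the operator
$$
\mathbf A_n:(\Ran\Pi)^{n+1}\to L^2,\qquad\mathbf A_n(\chi_0,\dots,\chi_n)=\sum_j\Psi_j\chi_j,
$$
and let $r_n\leqslant n+1$ be its rank. The operator $b$ is injective, its range is orthogonal to $\Ran\Pi$, and $ba\Psi_j=\Psi_j$ for $j\geqslant1$. Also $L\Psi_j=-a\Psi_{j+1}$. Therefore
$$
\operatorname{rank}(a\mathbf A_n)=r_n-1,\qquad\operatorname{rank}(L\mathbf A_n)=r_{n+1}-1.
\eqno(6.1)
$$

\st{Lemma 12.}{If $d=1$, then the Laplace chain terminates almost surely.}

\pf For large $|s|$, Lemmas 2 and 5 show that $|L_s|$ has no spectrum in $(0,1]$. So $\|P_s^\perp\psi\|\leqslant\|L_s\psi\|$. By (1.4) with $k=2$,
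$$
\|P_s^\perp(\Pi+s^{-1}\Psi_1)\|_2\leqslant C|s|^{-2}.
\eqno(6.2)
$$
Let $F$ be the projection onto the closure of $\Ran(a\mathbf A_n)$. We have $a\Psi_0=0$ and $a\Psi_{j+1}=-L_s\Psi_j+sa\Psi_j$. By induction, $\Ran(a\mathbf A_n)\subset\Ran L_s$ for every $s$.

Write $\alpha_s(Y)=U_s^*YU_s$. By (1.1), $\alpha_s(P_s)$ is the projection onto $\ker L_{-s}^*$. Hence $F\alpha_s(P_s)=0$. Combine this with (6.2) and the inequality $\Psi_1\Psi_1^*\leqslant C\Gamma^2$. For large $|s|$ we obtain
$$
\T(F\alpha_s(\Pi))\leqslant C|s|^{-2}\,\T(F\alpha_s(\Gamma^2))+C|s|^{-4},
$$
where $C$ does not depend on $n$.

By Plancherel's formula, $\pi^{-1}\int\alpha_s(\Pi_k)\,d^2s=1$ for every $k$. Thus $\int\alpha_s(\Gamma^2)\,d^2s$ is a finite multiple of the identity. Integrate the last inequality over $|s|>R$, and use $\T(F\alpha_s(\Pi))\leqslant1$ for $|s|\leqslant R$. This gives
$$
\T(F)\leqslant R^2+CR^{-2}\,\T(F)+CR^{-2}.
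$$
Fixing a large $R$, we see that $\T(F)=r_n-1$ is bounded independently of $n$.

So for large $n$ the operator $\mathbf A_n$ has a kernel of positive dimension. By ergodicity, almost surely there is a relation $\sum_{j\leqslant k}\Psi_j\chi_j=0$ with $\chi_k\neq0$. By (A), $(\chi_k/\Phi)\xi_k\in M_{k-1}(\C)$, and hence $w_k\equiv0$. Lemma 11 completes the proof.\eop

\st{Lemma 13.}{If the Laplace chain terminates almost surely, then $d=1$.}

\pf By ergodicity the step $m$ is almost surely constant. By Lemma 10, $w_m$ is a stationary field. We first show that $r_n$ is bounded.

Let $\delta>0$ and $F=\one_{(\delta,\infty)}(\mathbf A_n\mathbf A_n^*)$. Every $\psi\in\Ran F$ has a preimage under $\mathbf A_n$ of norm at most $\delta^{-1/2}\|\psi\|$. By (1.3),
$$
|a^i\psi(x)|\leqslant C_{n,\delta}\|\psi\|,\qquad i\leqslant m.
$$
By (A), (B) and (C), $\psi=\Phi\sum_{j\leqslant m}f_j\xi_j$ with $f_j$ holomorphic in $\C\setminus Z$.

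Let $R\geqslant1$. In what follows, the constants $C$ do not depend on $n$, $\delta$ or $R$. By (1.3), $|\db^{\,i}\xi_j|\leqslant Ce^{|z|^2/2}$ for $i,j\leqslant m$. Cramer's rule gives
$$
|w_mf_j|\leqslant C_{n,\delta}\,e^{CR^2}\|\psi\|,\qquad|z|<2R.
$$
Solve $\partial\db\varphi=W+m$ in this disc with zero boundary values, so that $|\varphi|\leqslant CR^2$. By (5.2), $|w_m|=|h|e^\varphi$ for some function $h$ holomorphic in the disc. The functions $hf_j$ are then bounded by $C_{n,\delta}e^{CR^2}\|\psi\|$, and so they are holomorphic in the whole disc.

Require that all the $hf_j$ vanish at the origin to order $k=\lceil\kappa R^2\rceil$. This defines a subspace of $\Ran F_\omega$ of ordinary codimension at most $(m+1)k$. On this subspace the Schwarz lemma gives
$$
|w_m\psi|\leqslant C_{n,\delta}\,e^{CR^2}2^{-k}\|\psi\|,\qquad|z|<R.
$$
Choose $\kappa$, independent of $n$ and $\delta$, so that $e^{CR^2}2^{-k}\leqslant e^{-R^2}$. On the set $\{|z|<R,\ |w_m|>\varepsilon\}$ the diagonal of the reproducing kernel of the subspace is then at most $C_{n,\delta}^2\varepsilon^{-2}e^{-2R^2}$. Taking expectations, we get
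$$
R^2\,\T(\one_{\{|w_m|>\varepsilon\}}F)\leqslant(m+1)k+\pi R^2C_{n,\delta}^2\,\varepsilon^{-2}e^{-2R^2}.
$$
Let $R\to\infty$, then $\varepsilon\to0$, then $\delta\to0$. We obtain $r_n\leqslant(m+1)\kappa$ for all $n$.

The sequence $r_n$ is nondecreasing, so $r_{n+1}-r_n\to0$. The operator $\mathbf A_n$ maps $\ker(L\mathbf A_n)\ominus\ker\mathbf A_n$ injectively into $\ker L$. By (6.1) this subspace has dimension $1-(r_{n+1}-r_n)$. Hence $d\geqslant1$, and $d=1$ by Lemma 5.\eop

THE PROOF OF THEOREM 4. The inequality $d\leqslant1$ is contained in Lemma 5. Part (1) follows from Lemmas 11, 12 and 13.

For part (2), assume (0.4) and $d>1/2$. By Lemmas 6 and 8, $\sigma(P_s)$ is defined and is an integer for almost all $s$. If $\sigma(P_s)\neq0$, then $\D(P_s)\geqslant1$ by (3.1). If $\sigma(P_s)=0$ and $|s|$ is large, then $\D(P_s)\geqslant1$ by Lemmas 2, 5 and 7, because $2d>1$. Lemma 6 now gives $d=1$. This proves part (2).
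\vskip 0.3cm

THE PROOF OF THEOREM 3. Let $\lambda$ be an eigenvalue, so that $d>0$. Condition (0.4) holds by Theorem 5.

Suppose that $d<1$. Then $d\leqslant1/2$ by Theorem 4(2). By Lemma 6 there is $s$ with $\D(P_s)<1$. By (3.1) and Lemma 9 we have $\sigma(P_s)=0$, and hence $\eta d=\eta\T(P_s)\in\Z$. This is case (II).

Suppose that $d=1$. By Theorem 4(1), the Laplace chain terminates at some step $m$ and $V$ is real analytic. By Lemma 10, $w_m$ is periodic. Integrating (5.2) over $\R^2/\Lambda$, we find that the mean value of $W$ equals $-m-n/\eta$. Here $n$ is the sum of the numbers $n_\zeta$ over the zeros in one cell. This mean value is also $(V_0+B-\lambda)/2B$, which gives (0.3). This is case (I).

The converse statement follows from Lemma 13. Theorem 3 is proved.

\end{document}
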